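\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[titletoc]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the uniform estimate for the canonical
solution to $\bar\partial$ on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong, Pan and Zhang that the
canonical solution to $\bar\partial u=f$ satisfies a uniform estimate on
products of bounded planar domains with $C^2$ boundaries. The solution is
written as a finite sum of terms, each of which gains a full $L^p$
derivative on a suitable subproduct, and Morrey's inequality bounds every
term. The proof applies directly to bounded data, and gives continuity up
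to the boundary for continuous data.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Canonical solution, Kerzman's problem, Bergman
projection, Morrey's inequality.\\
Mathematics Subject Classification. Primary 32W05; Secondary 32A25.}

\section{Introduction}

This note derives the uniform estimate for $\bar\partial$ on products of
planar domains from the Sobolev embedding theorem and the $L^p$ theory of
the Dirichlet problem in the plane. We prove the following.

\begin{theorem}\label{main}
Let $D_1,\ldots,D_n\subset\mathbb C$ be bounded domains with $C^2$
boundaries, and put $\Omega=D_1\times\cdots\times D_n$. There is a constant
$C=C(\Omega)$ such that, whenever $f$ is a $\bar\partial$-closed $(0,1)$
form with coefficients in $L^\infty(\Omega)$, the canonical solution to
$\bar\partial u=f$ satisfies
$$
\|u\|_{L^\infty(\Omega)}\le C\|f\|_{L^\infty(\Omega)}.
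$$
If $f$ is continuous on $\bar\Omega$, then so is $u$.
\end{theorem}

Derivatives are taken in the sense of distributions. By H\"ormander's
theorem \cite{Hor}, on a bounded pseudoconvex domain such as $\Omega$, every
$\bar\partial$-closed $(0,1)$ form with $L^2$ coefficients is
$\bar\partial$ of an $L^2$ function. Exactly one such function is orthogonal
to the space $A^2(\Omega)$ of square integrable holomorphic functions, and it
is called the canonical solution. Theorem \ref{main} contains the main
theorem of Dong, Pan and Zhang \cite[Theorem 1.1]{DPZ}, in which $f$ is
continuous on $\bar\Omega$ and $u$ is shown to be continuous on $\Omega$.

\medskip

Kerzman \cite{Ker} asked in 1971 whether bounded data on the polydisc admit
bounded solutions. On the bidisc, for data differentiable up to the boundary,
a uniform estimate is due to Henkin \cite{Hen}, and to Landucci \cite{Lan}
for the canonical solution. Chen and McNeal \cite{CM} and Fassina and Pan
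\cite{FP} treated more general products by iterated Cauchy transforms, for
data with additional derivatives. After \cite{DPZ}, Yuan \cite{Yuan} and Li
\cite{Li} obtained the estimate for the canonical solution with merely
bounded data. The proofs in \cite{DPZ, Yuan, Li} share a common plan. They
establish pointwise bounds for the derivatives of Green's function, split a
product of kernels into pieces, integrate by parts repeatedly for smooth data,
and then remove the smoothness by approximation.

\medskip

Our proof needs none of these steps. Let $P_j$ be the Bergman projection in
the variable $z_j$, let $Q_j=I-P_j$, and put $Q_J=\prod_{j\in J}Q_j$. The
canonical solution is an alternating sum of the functions $Q_Ju$ with
$J\neq\emptyset$. For \emph{every} $j\in J$ we have
$$
Q_Ju=T_j\,Q_{J\setminus\{j\}}f_j,
$$
where $T_j$ is the canonical solution operator on $D_j$. The operators $Q_k$
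are not bounded on $L^\infty$, but they are bounded on $L^p$ for
$2\le p<\infty$, and $T_j$ gains a derivative in $z_j$. Letting $j$ run
through $J$ therefore controls the whole gradient of $Q_Ju$ on
$\prod_{j\in J}D_j$ in $L^p$. For $p>2n$, Morrey's inequality turns this into
a uniform bound. The variables outside $J$ are only parameters.

\medskip

The ingredients are known. For smooth data the alternating sum is the formula
in \cite[Theorem 4.3]{DPZ}, which follows \cite{FP}, and the freedom to choose
the component $f_j$ is used there to split the kernel. The identity
$Q_ju=T_jf_j$ is the starting point of Li \cite{Li}. The work closest in
method is that of Zhang \cite{Z}, who combined Li's solution formula with the
one dimensional facts of Section 2 to obtain $W^{k,p}$ estimates, $p<\infty$,
on products of smooth domains. Sobolev regularity is also checked one factor
at a time by Yao and Zhang \cite{YZ}. What we add is the gain of a derivative
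in Proposition \ref{gain} and its use to reach $p=\infty$; we have not found
this argument in the literature. We do not address the $L^1$ estimate of
\cite{Yuan} or the $C^{1,\alpha}$ boundaries of \cite{Li}.

\medskip

Section 2 recalls what is needed in one variable. Section 3 proves the gain of
a derivative, and Section 4 deduces Theorem \ref{main} and a corollary.
Appendix \ref{App} derives the second of the two classical estimates quoted in
Section 2 from the first. Throughout, $\|\cdot\|_p$ is the $L^p$ norm, the
norm of a form is the largest norm of its coefficients, and $C$ depends only
on the domain and the exponents involved.

\section{The canonical solution in one variable}

Let $D\subset\mathbb C$ be a bounded domain with $C^2$ boundary. Write
$\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, so
that $\Delta=4\partial\bar\partial$. For $h\in W^{-1,2}(D)$, let $Gh$ be the
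unique function in $W^{1,2}_0(D)$ with $\partial\bar\partial\, Gh=h$. We use
the two standard $L^p$ estimates for this Dirichlet problem.

\begin{lem}\label{dirichlet}
For $2\le p<\infty$ and $g\in L^p(D)$,
\begin{align}
\|Gg\|_{W^{2,p}(D)}&\le C\|g\|_p, \label{W2}\\
\|G\bar\partial g\|_{W^{1,p}(D)}&\le C\|g\|_p. \label{W1}
\end{align}
\end{lem}

Estimate \eqref{W2} is part of the textbook theorem that
\begin{equation}\label{iso}
\Delta: W^{2,q}(D)\cap W^{1,q}_0(D)\to L^q(D)
\quad\text{is an isomorphism for } 1<q<\infty;
\end{equation}
see \cite[Theorem 9.15 and Lemma 9.17]{GT}. The same $W^{2,p}$ theory is used
in \cite[Proposition 3.4]{DPZ}. Estimate \eqref{W1} is its counterpart for
data in divergence form; see \cite{JK}, or Appendix \ref{App}.

\medskip

Let $P$ be the orthogonal projection of $L^2(D)$ onto $A^2(D)$, and set
$$
Q:=I-P,\qquad T:=\partial G.
$$
The identity below is Spencer's formula (see \cite{Bell, Z}).

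\begin{pro}\label{one}
We have $Qg=T\bar\partial g$ for every $g\in L^2(D)$. For $2\le p<\infty$, the
operators $Q$, $T$, $\partial T$ and $\bar\partial T=I$ are bounded on
$L^p(D)$.
\end{pro}

\begin{proof}
Put $v=G\bar\partial g\in W_0^{1,2}(D)$. Then $\bar\partial(g-\partial v)=0$,
so $g-\partial v\in A^2(D)$. For $h\in A^2(D)$ and $\phi\in C_c^\infty(D)$,
$$
\int_D\partial\phi\;\bar h=-\int_D\phi\;\overline{\bar\partial h}=0.
$$
Since $v$ is a $W^{1,2}$ limit of such $\phi$, we get $\partial v\perp A^2(D)$.
Hence $Qg=\partial v=T\bar\partial g$. The bound for $Q$ now follows from
\eqref{W1}, and the bounds for $T$ and $\partial T$ from \eqref{W2}.
\end{proof}

\section{Gain of a derivative on product domains}

Let $\Omega=D_1\times\cdots\times D_n$ be as in Theorem \ref{main}, with
$n\ge1$, and write $\partial_j=\partial/\partial z_j$,
$\bar\partial_j=\partial/\partial\bar z_j$. A bounded operator $A$ on
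$L^2(D_j)$ gives a bounded operator $A_j$ on $L^2(\Omega)$, acting in $z_j$
with the other variables frozen. This defines $P_j$, $Q_j$ and $T_j$. We use
two routine consequences of Fubini's theorem.

\begin{itemize}
\item[(a)] If $A$ is bounded on $L^p(D_j)$, $2\le p<\infty$, then $A_j$ is
bounded on $L^p(\Omega)$. Operators acting in different variables commute,
since they do so on products $g_1(z_1)\cdots g_n(z_n)$, whose span is dense in
$L^2(\Omega)$.

\item[(b)] Split the variables as $z=(z',z'')$, with $z_j$ among the $z'$, and
let $v,g\in L^2(\Omega)$. Then $\bar\partial_jv=g$ on $\Omega$ if and only if
$\bar\partial_j\big(v(\cdot,z'')\big)=g(\cdot,z'')$ for almost every $z''$. The
same holds for $\partial_j$. (For ``only if'', test against
$\phi(z')\psi(z'')$, with $\phi$ in a countable set of test functions that is
dense for the $W^{1,2}$ norm. For ``if'', integrate in $z''$.)
\end{itemize}

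The next proposition is the main step.

\begin{pro}\label{gain}
Let $2\le p<\infty$. If $v\in L^2(\Omega)$ and $\bar\partial v\in L^p(\Omega)$,
then $Q_1\cdots Q_nv$ belongs to $W^{1,p}(\Omega)$, and
$$
\|Q_1\cdots Q_nv\|_{W^{1,p}(\Omega)}\le C\|\bar\partial v\|_p.
$$
\end{pro}

\begin{proof}
Put $w=Q_1\cdots Q_nv$ and fix $j$. By (b), Proposition \ref{one} gives
$Q_jv=T_j\bar\partial_jv$ on almost every slice in the $z_j$ direction. By (a)
we may apply $Q_j$ first and then move $T_j$ to the left, so that
$$
w=T_jg_j,\qquad\text{where}\quad
g_j:=\Big(\prod_{k\ne j}Q_k\Big)\bar\partial_jv .
$$
By (b), $\partial_jw=(\partial T)_jg_j$ and $\bar\partial_jw=g_j$. Proposition
\ref{one} and (a) now yield
$$
\|w\|_p+\|\partial_jw\|_p+\|\bar\partial_jw\|_p
\le C\|g_j\|_p\le C\|\bar\partial_jv\|_p .
$$
This holds for each $j=1,\ldots,n$, while $w$ does not depend on $j$. Thus
every first order derivative of $w$ has been estimated.
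\end{proof}

Morrey's inequality states that if $U\subset\mathbb R^d$ is a bounded Lipschitz
domain and $d<p<\infty$, then $W^{1,p}(U)$ embeds continuously in the H\"older
space $C^{1-d/p}(\bar U)$; see \cite[Theorem 7.26]{GT}. The domain $\Omega$ is
Lipschitz. Indeed, near a boundary point and after rotating each coordinate
$z_j=x_j+iy_j$, it is defined by inequalities $y_j>\varphi_j(x_j)$, $j\in B$,
for some set $B$ of indices and some $C^2$ functions $\varphi_j$. In the
direction $\sum_{j\in B}\partial/\partial y_j$, this is the region above the
graph of a maximum of finitely many Lipschitz functions. Taking
$p=2n/(1-\alpha)$ in Proposition \ref{gain} and using
$\|\bar\partial v\|_p\le C\|\bar\partial v\|_\infty$, we obtain the following.

\begin{cor}\label{holder}
Let $0<\alpha<1$. If $v\in L^2(\Omega)$ and
$\bar\partial v\in L^\infty(\Omega)$, then $Q_1\cdots Q_nv$ has a
representative in $C^\alpha(\bar\Omega)$, and
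$$
\|Q_1\cdots Q_nv\|_{C^\alpha(\bar\Omega)}\le C\|\bar\partial v\|_\infty .
$$
\end{cor}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be the canonical solution for $f=\sum_jf_j\,d\bar z_j$. The $P_j$ are
commuting orthogonal projections, so $\Pi:=P_1\cdots P_n$ is an orthogonal
projection. Any $P_j$ can be written first in this product, so (b) gives
$\bar\partial_j\Pi u=0$ for all $j$. Thus $\Pi u\in A^2(\Omega)$, and
$\|\Pi u\|_2^2=\langle u,\Pi u\rangle=0$. Expanding $\prod_j(I-Q_j)u=0$, we get
\begin{equation}\label{sum}
u=\sum_{\emptyset\ne J\subset\{1,\ldots,n\}}(-1)^{|J|-1}Q_Ju,
\qquad Q_J:=\prod_{j\in J}Q_j .
\end{equation}
It suffices to prove both assertions for each $Q_Ju$. Fix any $\alpha\in(0,1)$,
say $\alpha=1/2$.

If $J=\{1,\ldots,n\}$, both assertions follow at once from Corollary
\ref{holder}. Otherwise write $z=(z',t)\in\Omega'\times\Omega''$, where
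$\Omega'=\prod_{j\in J}D_j$ and $\Omega''$ is the product of the remaining
factors. Put
$$
u_t:=u(\cdot,t),\qquad f_t:=\sum_{j\in J}f_j(\cdot,t)\,d\bar z_j .
$$
By Fubini's theorem and (b), there is a set $E\subset\Omega''$ of full measure
such that, for every $t\in E$,
$$
u_t\in L^2(\Omega'),\qquad \bar\partial u_t=f_t \ \text{ on }\Omega',\qquad
\|f_t\|_\infty\le\|f\|_\infty,\qquad (Q_Ju)(\cdot,t)=Q_Ju_t .
$$
Corollary \ref{holder}, applied on the product domain $\Omega'$, shows that
$Q_Ju_t$ has a continuous representative $w_t$ with
\begin{equation}\label{slice}
\|w_t\|_{C^\alpha(\overline{\Omega'})}\le C\|f\|_\infty,\qquad t\in E .
\end{equation}
The constant does not depend on $t$. Hence $\|Q_Ju\|_\infty\le C\|f\|_\infty$,
and \eqref{sum} gives the uniform estimate.

Now let $f$ be continuous on $\bar\Omega$, with modulus of continuity $\omega$.
Applying Corollary \ref{holder} to $u_t-u_s$ gives
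\begin{equation}\label{param}
\sup_{\overline{\Omega'}}|w_t-w_s|\le C\|f_t-f_s\|_\infty
\le C\,\omega(|t-s|),\qquad s,t\in E .
\end{equation}
By \eqref{slice} and \eqref{param}, the function $(z',t)\mapsto w_t(z')$ is
uniformly continuous on the dense subset $\overline{\Omega'}\times E$ of
$\bar\Omega$. It therefore extends continuously to $\bar\Omega$, and by
Fubini's theorem the extension equals $Q_Ju$ almost everywhere.
\end{proof}

We close with two consequences. The first gives H\"older estimates without
loss; on the polydisc, Loo and Tumanov \cite{LT} proved such estimates for a
differently normalized solution. The second recovers
\cite[Corollary 5.3]{DPZ}.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $0<\alpha<1$ and $f$ is a $\bar\partial$-closed $(0,1)$ form with
coefficients in $C^\alpha(\bar\Omega)$, then the canonical solution satisfies
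$\|u\|_{C^\alpha(\bar\Omega)}\le C\|f\|_{C^\alpha(\bar\Omega)}$.
\item[(ii)] If $v$ and $\bar\partial v$ are bounded, then the Bergman projection
$P_\Omega$ of $\Omega$ satisfies
$\|P_\Omega v\|_\infty\le\|v\|_\infty+C\|\bar\partial v\|_\infty$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), use \eqref{slice} and \eqref{param} with the given $\alpha$, noting
that $\omega(r)\le\|f\|_{C^\alpha(\bar\Omega)}\,r^\alpha$. For (ii), observe
that $v-P_\Omega v$ is the canonical solution for the datum $\bar\partial v$.
\end{proof}

\begin{appendices}

\section{Proof of estimate (\ref{W1})}\label{App}

For completeness we recall how \eqref{W1} follows from \eqref{iso} by the usual
duality and interpolation argument. Let $p'=p/(p-1)$ and
$(\phi,\psi)=\int\phi\psi$. Let $\mathcal E$ be Stein's extension operator,
which is bounded from $W^{k,q}(D)$ to $W^{k,q}(\mathbb C)$ for all integers
$k\ge0$ and all $1<q<\infty$ \cite[Chapter VI, Theorem 5]{St}. Its transpose
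$\mathcal E^t$ is bounded from $L^q(\mathbb C)$ to $L^q(D)$. For
$\phi\in C_c^\infty(\mathbb C)$, put
$$
M\phi:=\mathcal E\,G\,\mathcal E^t\phi .
$$
For $g,h\in L^2(D)$ we have $(Gg,h)=-\frac14\int_D\nabla Gg\cdot\nabla Gh$, so
$G$ is symmetric, and hence so is $M$. By \eqref{iso},
$\|M\phi\|_{W^{2,q}}\le C\|\phi\|_q$ for $q=p$ and for $q=p'$. Consequently,
for $\phi,\psi\in C_c^\infty(\mathbb C)$,
$$
|(M\phi,\psi)|=|(\phi,M\psi)|\le C\|\phi\|_{W^{-2,p}}\|\psi\|_{p'} .
$$
Thus $M$ extends to a bounded operator $L^p(\mathbb C)\to W^{2,p}(\mathbb C)$
and $W^{-2,p}(\mathbb C)\to L^p(\mathbb C)$. On $\mathbb C$, complex
interpolation gives $[W^{k-1,p},W^{k+1,p}]_{1/2}=W^{k,p}$ for every integer $k$
\cite[Theorem 6.4.5]{BL}. So $M$ is bounded from $W^{-1,p}(\mathbb C)$ to
$W^{1,p}(\mathbb C)$.

If $g\in C_c^\infty(D)$, then $\bar\partial g$ is supported in $D$, so
$\mathcal E^t\bar\partial g=\bar\partial g$ and
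$M\bar\partial g=G\bar\partial g$ on $D$. Therefore
$$
\|G\bar\partial g\|_{W^{1,p}(D)}
\le C\|\bar\partial g\|_{W^{-1,p}(\mathbb C)}\le C\|g\|_p .
$$
Since $C_c^\infty(D)$ is dense in $L^p(D)$ and $G\bar\partial$ is continuous
from $L^2(D)$ to $W_0^{1,2}(D)$, the estimate holds for all $g\in L^p(D)$.

\end{appendices}

\end{document}
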